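\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}

\numberwithin{equation}{section}

\title{Connectivity of quantum isomorphic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} We prove that quantum isomorphic finite graphs have the same vertex connectivity, which answers a question of Freslon, Meunier and Pournajafi. We also prove that quantum isomorphisms preserve the canonical tree of minimum separations, whatever the connectivity, and that they do not preserve the number of disjoint paths between two vertices.\bigskip

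\section{Introduction}

Two finite graphs are quantum isomorphic when their adjacency matrices are intertwined by a magic unitary, that is, by a permutation matrix whose entries are allowed to be projections. The notion was introduced in \cite{amr}, and it is closely tied \cite{lmr} to Wang's quantum permutation groups \cite{wang} and to the quantum automorphism groups of graphs of Bichon and Banica \cite{bic1,ban}. Two facts locate it among the equivalence relations on graphs.

\begin{enumerate}
\item It is weaker than isomorphism. Quantum isomorphic graphs can even have different independence numbers \cite{amr}.
\item Two graphs are quantum isomorphic exactly when every planar graph has the same number of homomorphisms to both of them \cite{mr}.
\end{enumerate}

One would therefore like to know how much of the structure of a graph survives a quantum isomorphism. Connected components do \cite{meu}. Freslon, Meunier and Pournajafi \cite{fmp} proved that $2$-connectedness and the block tree do as well, and they asked the following \cite[Question 1]{fmp}.

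\begin{quote}
Can two quantum isomorphic graphs have different connectivities? If they can, what is the largest $k$ for which $k$-connectedness is preserved?
\end{quote}

The case $k=3$ follows from the literature: quantum isomorphic graphs are not distinguished by the $2$-dimensional Weisfeiler--Leman algorithm \cite{lmr}, and Kiefer and Neuen \cite{kn} showed that this algorithm detects separators of size $2$. We know of no published result for $k\ge 4$. The spectrum is of no help, since cospectral regular graphs can have different connectivities \cite{hae}.

\medskip

In this paper we answer the question: \emph{quantum isomorphic graphs always have the same connectivity} (Theorem \ref{T1}). By (2), the connectivity of a graph is thus determined by its homomorphism counts from planar graphs. The proof needs no relation between the connectivity and the number of vertices. It also applies to digraphs, and to magic unitaries that preserve adjacency in one direction only (Proposition \ref{mono}).

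We then go from the size of the minimum separators to their arrangement. The minimum separations that cross no other one form a canonical tree, which is essentially the block tree in connectivity $1$ and the tree of Tutte's decomposition in connectivity $2$. We show that quantum isomorphic graphs have isomorphic trees, and that the quantum automorphism group of a graph acts on its tree (Theorem \ref{T2}).

In view of Menger's theorem, one might expect these results to come from the invariance of the number of internally disjoint paths between two vertices. This number is not invariant: we give a counterexample on $288$ vertices (Theorem \ref{T3}).

\medskip

Our starting point is Chassaniol's proof of the quantum Sabidussi theorem \cite{cha}, which develops an argument of Bichon \cite{bic2}. There one sums the entries of a magic unitary over a fibre of a lexicographic product. Orthogonality relations and a counting argument then force these partial sums to behave like the indicator functions of fibres. Such sums are also used in \cite{fmp}. We sum instead over the two sides of a separation. The resulting projections need not commute (Example \ref{star}), so they need not describe any separation at all. Our key lemma says that, as far as their traces are concerned, they can nevertheless be replaced by a random classical separation. It is proved by uncrossing in a lattice of projections. Uncrossing of separations goes back to Mader and Watkins \cite{mad,wat}, and it has been carried out in lattices of subspaces for other purposes, see for instance \cite{bsz,hh}.

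\medskip

Sections 2 and 3 contain the preliminaries, on magic unitaries and on separations respectively. In Section 4 we state the key lemma and deduce the main theorem from it. Section 5 deals with the tree of minimum separations, and Section 6 with the counterexample. The key lemma is proved in Section 7, independently of Sections 4 to 6.

\section{Magic unitaries and quantum isomorphisms}

Graphs are finite, without loops or multiple edges. We use the same letter $X$ for a graph and for its vertex set, and $d_X$ denotes the adjacency matrix.

\begin{defin} A \emph{magic unitary} is a matrix of projections in a nonzero unital $C^*$-algebra, all of whose rows and columns sum to $1$. A \emph{quantum isomorphism} between graphs $X$ and $Y$ is a magic unitary $u=(u_{xa})_{x\in X,a\in Y}$ such that $d_Xu=ud_Y$.
\end{defin}

Distinct entries of a row or of a column are orthogonal. If $u$ is a quantum isomorphism, then $|X|=|Y|$, and the transpose $u^t$ is a quantum isomorphism between $Y$ and $X$. When we argue ``by symmetry'', we mean that we apply an argument to $u^t$.

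\begin{theorem}[{\cite[Section 4]{lmr}}]\label{trace} If $X$ and $Y$ are quantum isomorphic, then there is a quantum isomorphism between them with entries in a $C^*$-algebra that has a tracial state.
\end{theorem}

Using the GNS construction, we may and will assume that all entries lie in a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. The projections of $M$ form a lattice. Kaplansky's formula $e\vee f-f\sim e-e\wedge f$ \cite[Chapter V]{tak} gives
\begin{equation}\label{val}
\tau(e\vee f)+\tau(e\wedge f)=\tau(e)+\tau(f).
\end{equation}

The universal $C^*$-algebra generated by the entries of a quantum isomorphism between $X$ and itself is denoted by $A(X)$. With $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$, it is the Woronowicz algebra of the quantum automorphism group of $X$ \cite{ban}. Its Haar state is a trace, and is faithful on the $*$-algebra generated by the $u_{xy}$ \cite{nt}. So a polynomial identity in the $u_{xy}$ that holds under our assumption on $M$ also holds in $A(X)$.

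\smallskip

In the rest of this section $X$ and $Y$ are just finite sets, and $u$ is a magic unitary indexed by $X\times Y$. For $A\subset Y$ and $x\in X$ we consider the projection
$$p_x^A=\sum_{a\in A}u_{xa}.$$
Since the columns of $u$ sum to $1$, we have
\begin{equation}\label{sum}
\sum_{x\in X}p_x^A=|A|\cdot 1,\qquad\text{and}\qquad \bigvee_{x\in X}p_x^A=1\ \text{ if }A\neq\emptyset .
\end{equation}

We say that scalar matrices $K$ and $L$, indexed by $X\times X$ and $Y\times Y$, are \emph{matched} if $Ku=uL$. Relations are identified with their $0$-$1$ matrices, and subsets with diagonal $0$-$1$ matrices. Thus $Z\subset X$ and $Z'\subset Y$ are matched if and only if $u_{xa}=0$ whenever exactly one of $x\in Z$, $a\in Z'$ holds. The next two lemmas are known, see \cite{lmr} and \cite{cha,fmp}.

\begin{lem}\label{match} $K$ and $L$ are matched if and only if $u_{xa}u_{yb}=0$ whenever $K_{xy}\ne L_{ab}$. The identity matrices are matched, and so are the all-one matrices. Matched pairs are stable under sums, products, transposition, and entrywise application of any function of one or several variables.
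\end{lem}

\begin{proof} We have $(Ku-uL)_{xb}=\sum_{a,y}(K_{xy}-L_{ab})u_{xa}u_{yb}$. Multiplying by $u_{xa}$ on the left and by $u_{yb}$ on the right isolates one term. This proves the equivalence. Stability under products is clear from the definition, and the other assertions follow from the equivalence.
\end{proof}

\begin{lem}\label{block} Let $R$ be an equivalence relation on a subset $Z\subset X$, let $R'$ be one on a subset $Z'\subset Y$, and assume that they are matched. For classes $C$ of $R$ and $A$ of $R'$, the element
$$W_{CA}=\sum_{b\in A}u_{xb}=\sum_{y\in C}u_{ya}\qquad(x\in C,\ a\in A)$$
depends neither on $x$ nor on $a$. The matrix $W$ is a magic unitary, and $p^A_x=0$ for $x\notin Z$.
\end{lem}

\begin{proof} The two sums are the $(x,a)$ entries of $uR'$ and $Ru$, so they are equal. The first does not depend on $a$ and the second does not depend on $x$. The sets $Z$, $Z'$ are the diagonals of $R$, $R'$, so they are matched. This gives the last assertion and shows that the rows and columns of $W$ sum to $1$.
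\end{proof}

\section{Minimum separations of finite graphs}

The first definition makes sense for digraphs, a graph being a digraph whose arcs come in opposite pairs. For a set $A$ of vertices, $N[A]$ consists of $A$ and of the heads of the arcs with tail in $A$. We put
$$N(A)=N[A]\setminus A,\qquad A^*=X\setminus N[A].$$

\begin{defin} A \emph{separation} of $X$ is a pair $(A,B)$ of nonempty sets of vertices with $N[A]\cap B=\emptyset$. Its \emph{separator} is $X\setminus(A\cup B)$. The \emph{connectivity} $\kappa(X)$ is the least size of a separator. If there is no separation, that is, if $X$ is complete, we put $\kappa(X)=|X|-1$.
\end{defin}

In the rest of this section $X$ is a connected graph which is not complete. Separators of size $\kappa(X)$, and their separations, are called \emph{minimum}. If $S$ is a minimum separator, then every component $K$ of $X\setminus S$ satisfies $N(K)=S$, because $N(K)\subset S$ is again a separator.

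A \emph{fragment} is a side of a minimum separation, and an \emph{atom} is a fragment of least cardinality. The minimum separations are the pairs $(A,A^*)$ with $A$ a fragment. On fragments, the map $A\mapsto A^*$ is an involution which reverses inclusion.

\begin{defin} The \emph{closure} $\widehat X$ is the graph on the vertices of $X$ in which two distinct vertices are adjacent unless they lie on opposite sides of some minimum separation of $X$. We say that $X$ is \emph{closed} if $X=\widehat X$.
\end{defin}

The graph $\widehat X$ contains $X$, and every minimum separation of $X$ is a separation of $\widehat X$. Hence the two graphs have the same connectivity and the same minimum separations. In particular $\widehat X$ is closed.

\begin{defin} Two fragments $A$ and $C$ are \emph{nested} if one of $C,C^*$ is contained in one of $A,A^*$. A fragment is \emph{totally nested} if it is nested with every fragment. We denote by $\NN(X)$ the set of totally nested fragments.
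\end{defin}

Nestedness is a symmetric relation, and $\NN(X)$ is stable under $*$. A fragment $A$ is nonempty and disjoint from $A^*$. It follows that for $A,C\in\NN(X)$ exactly one of the following holds:
$$A=C,\quad A=C^*,\quad A\subsetneq C,\quad A\subsetneq C^*,\quad A^*\subsetneq C,\quad A^*\subsetneq C^*.$$
A finite ordered set with an order-reversing involution having this property defines a tree, by the following construction of Dunwoody \cite[Section II.1]{dd}. Write $A\approx C$ if $A=C$, or if $A\subsetneq C^*$ and no element of $\NN(X)$ lies strictly between $A$ and $C^*$. This is an equivalence relation. Its classes are the vertices of a tree $T(X)$, which has one edge for each pair $\{A,A^*\}$, joining the classes of $A$ and $A^*$. If $\NN(X)$ is empty, $T(X)$ is a point.

For $\kappa(X)=1$, this is the block tree with the cut vertices lying in exactly two blocks suppressed. For $\kappa(X)=2$ it is essentially the tree of Tutte's decomposition, see \cite{ce,ck}. Note that $T(X)=T(\widehat X)$.

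\begin{lem}\label{nested} Assume that $X$ is closed. A fragment $A$ is totally nested if and only if $N(A)$ is a clique and at least one of $A$, $A^*$ is connected.
\end{lem}

\begin{proof} Put $S=N(A)$. If $S$ is not a clique, then it meets both $C$ and $C^*$ for some fragment $C$, and $C$ is not nested with $A$. If $A$ and $A^*$ are both disconnected, the union of a component of $A$ and a component of $A^*$ is a fragment which is not nested with $A$.

Conversely, suppose that $S$ is a clique and that $A$, say, is connected. Let $C$ be a fragment. If $N(C)=S$, then $A$ is contained in $C$ or in $C^*$. Suppose that $N(C)\ne S$. The clique $S$ misses one of $C$, $C^*$, say $C$. So each component of $C$ lies in $A$ or in $A^*$. If both cases occurred we would have $N(C)\subset N[A]\cap N[A^*]=S$, hence $N(C)=S$. Thus $C\subset A$ or $C\subset A^*$.
\end{proof}

\begin{lem}\label{avoid} A minimum separator $S$ which is a clique is disjoint from every atom.
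\end{lem}

\begin{proof} Suppose that an atom $C$ contains a vertex $c\in S$. Then $S\subset N[C]$, so a component $D$ of $C^*$ lies in a single component $K$ of $X\setminus S$. Therefore $N(C)=N(D)\subset K\cup S$. Let $K'$ be another component of $X\setminus S$. It is connected, it misses $N(C)$, and it contains a neighbour of $c$. Hence $K'\subset C\setminus\{c\}$. But $K'$ is a fragment, which contradicts the minimality of $C$.
\end{proof}

\section{Quantum invariance of the connectivity}

Here is our main result.

\begin{theorem}\label{T1} If $X$ and $Y$ are quantum isomorphic finite graphs, then $\kappa(X)=\kappa(Y)$.
\end{theorem}

Given a separation $(A,B)$ of $Y$, we would like to read a separation of $X$ from the projections $p_x^A$ and $p_x^B$. If they commuted, any joint eigenvector would provide one. This fails already in very small graphs.

\begin{example}\label{star} Let $X=Y$ be the star with leaves $1,2,3,4$, and let $p,q$ be noncommuting projections. Consider the quantum isomorphism which fixes the centre and is given on the leaves by
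$$\begin{pmatrix}p&0&1-p&0\\ 1-p&0&p&0\\ 0&q&0&1-q\\ 0&1-q&0&q\end{pmatrix}.$$
For the fragment $A=\{1,2\}$ we get $p_1^A=p$ and $p_3^A=q$.
\end{example}

The following statement takes the place of simultaneous diagonalization.

\begin{lem}[Key lemma]\label{key} Let $X$ be a digraph, and let $(p_x)_{x\in X}$, $(q_x)_{x\in X}$ be projections in $M$ such that
$$p_xq_y=0\ \text{ for all }y\in N[x],\qquad \bigvee_{x}p_x=\bigvee_{x}q_x=1.$$
Then there is a random separation $(C,D)$ of $X$ such that, for all $x\in X$,
$$\PP(x\in C)\ge\tau(p_x),\qquad \PP(x\in D)\ge\tau(q_x).$$
Moreover, given $x_0,y_0$ with $p_{x_0}q_{y_0}\ne0$, it can be chosen so that $\PP(x_0\in C,\ y_0\in D)>0$.
\end{lem}

We postpone the proof to Section 7. The lemma gives a statement more general than Theorem \ref{T1}. When $M=\mathbb{C}$, the hypothesis of this statement says that $X$ is isomorphic to a spanning subdigraph of $Y$.

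\begin{prop}\label{mono} Let $X$, $Y$ be digraphs with $n$ vertices, and let $u$ be a magic unitary over $M$ such that $u_{xa}u_{yb}=0$ whenever $y\in N[x]$ and $b\notin N[a]$. Then $\kappa(X)\le\kappa(Y)$.
\end{prop}

\begin{proof} This is clear if $Y$ is complete. Otherwise let $(A,B)$ be a minimum separation of $Y$. For $y\in N[x]$ we have
$$p_x^Ap_y^B=\sum_{a\in A,\ b\in B}u_{xa}u_{yb}=0.$$
By \eqref{sum}, the key lemma applies to $p_x=p_x^A$ and $q_x=p_x^B$. It gives a random separation $(C,D)$ of $X$ with
\begin{equation}\label{chain}
n-\kappa(X)\ \ge\ \E|C|+\E|D|\ \ge\ \sum_x\tau(p_x^A)+\sum_x\tau(p_x^B)\ =\ |A|+|B|\ =\ n-\kappa(Y).
\end{equation}
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] By Theorem \ref{trace} there is a quantum isomorphism $u$ over some $(M,\tau)$. By Lemma \ref{match}, both $u$ and $u^t$ satisfy the hypothesis of Proposition \ref{mono}.
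\end{proof}

Now that we know that \eqref{chain} is an equality, we can extract more from it.

\begin{prop}\label{clos} Let $u$ be a quantum isomorphism between connected, non-complete graphs $X$ and $Y$.
\begin{enumerate}[(i)]
\item $u$ is a quantum isomorphism between $\widehat X$ and $\widehat Y$.
\item The union of the atoms of $X$ and the union of the atoms of $Y$ are matched.
\end{enumerate}
\end{prop}

\begin{proof} Let $(A,B)$ be a minimum separation of $Y$, and let $(C,D)$ be any random separation given by the key lemma for $(p_x^A)$, $(p_x^B)$. Equality in \eqref{chain} shows that $(C,D)$ is almost surely minimum, and that $\E|C|=|A|$.

(i) Let $a\in A$ and $b\in B$, and suppose that $u_{xa}u_{yb}\ne0$. Since $u_{xa}\le p_x^A$ and $u_{yb}\le p_y^B$, we have $p_x^Ap_y^B\ne0$. By the last assertion of the key lemma, $x$ and $y$ lie on opposite sides of a minimum separation of $X$. The converse holds by symmetry. So, by Lemma \ref{match}, the relations ``lying on opposite sides of a minimum separation'' are matched. Hence $d_{\widehat X}$ and $d_{\widehat Y}$ are matched.

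(ii) Take for $A$ an atom. Since $\E|C|=|A|$, the atoms of $X$ have at most $|A|$ vertices. By symmetry they have exactly $|A|$ vertices, and so $C$ is almost surely an atom. If $a\in A$ and $u_{xa}\ne0$, then $\PP(x\in C)\ge\tau(u_{xa})>0$, so $x$ lies in an atom. The converse holds by symmetry.
\end{proof}

\section{The tree of minimum separations}

In this section $u$ is a quantum isomorphism between connected, non-complete graphs $X$ and $Y$. For $C\subset X$ and $A\subset Y$ we define
$$P_{CA}=\bigwedge_{x\in C}p_x^A\ \wedge\ \bigwedge_{x\notin C}(1-p_x^A).$$
Equivalently, $P_{CA}$ is the infimum of the projections $1-u_{xa}$ over the pairs $(x,a)$ for which exactly one of $x\in C$, $a\in A$ holds. So the definition is symmetric in $X$ and $Y$, and it does not change when $C$ and $A$ are both replaced by their complements.

For fixed $A$, the projections $P_{CA}$ are pairwise orthogonal. We say that $A$ is \emph{sharp} if they sum to $1$. In that case $p_x^A=\sum_{C\ni x}P_{CA}$, so the $p_x^A$ commute and
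\begin{equation}\label{poly}
P_{CA}=\prod_{x\in C}p_x^A\prod_{x\notin C}(1-p_x^A).
\end{equation}
In Lemma \ref{block} we have $W_{CA}\le P_{CA}$, so every class of $R'$ is sharp. The fragment in Example \ref{star} is not sharp.

\begin{theorem}\label{T2} The matrix $P=(P_{CA})_{C\in\NN(X),\,A\in\NN(Y)}$ is a magic unitary, and the trees $T(X)$ and $T(Y)$ are isomorphic. For $X=Y$, the matrix $P$ induces a morphism of Woronowicz algebras $A(T(X))\to A(X)$.
\end{theorem}

The statement includes the fact that $\NN(X)$ is empty if and only if $\NN(Y)$ is, in which case nothing more has to be proved. By Proposition \ref{clos}(i) we may replace the graphs by their closures. So \emph{we assume that $X$ and $Y$ are closed} until the end of the section.

\begin{lem}\label{prop} Assume that $P_{CA}\ne0$.
\begin{enumerate}[(i)]
\item $|C|=|A|$.
\item $P_{CA}\le P_{C^*A^*}$.
\item If $N(A)$ is a clique, then so is $N(C)$.
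\item If $A$ is connected, then so is $C$.
\item If $P_{CA}P_{DB}\neq0$, then $C\subset D$ if and only if $A\subset B$.
\end{enumerate}
\end{lem}

\begin{proof} Write $e=P_{CA}$.

(i) Multiply the first identity in \eqref{sum} by $e$.

(ii) From $(1+d_X)u=u(1+d_Y)$ we get, for each $x$,
$$\sum_{y\in N[x]}p_y^A=\sum_{b\in Y}|N[b]\cap A|\;u_{xb}.$$
The right hand side is a positive operator with support $p_x^{N[A]}$. The left hand side acts on the range of $e$ as the scalar $|N[x]\cap C|$. So $e\le p_x^{N[A]}$ if $x\in N[C]$, and $e\le1-p_x^{N[A]}$ otherwise. Thus $e\le P_{N[C]N[A]}=P_{C^*A^*}$.

(iii) By (ii), for $x\in N(C)$ we have $e\le 1-p_x^A-p_x^{A^*}=p_x^{N(A)}$. If $x$ and $y$ are distinct and not adjacent, then $p_x^{N(A)}p_y^{N(A)}=0$ by Lemma \ref{match}. So they cannot both lie in $N(C)$.

(iv) Let $C_1$ be a component of $C$, and put $g_a=\sum_{x\in C_1}u_{xa}$ and $g'_a=\sum_{x\in C\setminus C_1}u_{xa}$. For $a\in A$ we have $(g_a+g'_a)e=e$. If $a,b\in A$ are adjacent, then $g_ag'_b=0$, so $g_ae=g_ag_be$. In the same way $g_be=g_bg_ae$. Hence $e(g_a-g_b)^2e=0$, that is, $g_ae=g_be$. As $A$ is connected, $g_ae$ does not depend on $a\in A$. Summing over $A$ gives
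$$|A|\,g_ae=\sum_{x\in C_1}p_x^Ae=|C_1|\,e.$$
Since $g_a$ is a projection, this forces $|C_1|=|A|=|C|$.

(v) If $A\subset B$ and $x\in C\setminus D$, then $P_{CA}\le p_x^A\le p_x^B\le1-P_{DB}$, so the product vanishes. The converse holds by symmetry.
\end{proof}

\begin{lem}\label{sharp} Every totally nested fragment of $Y$ is sharp.
\end{lem}

\begin{proof} We remove atoms repeatedly. Put $Z_0=\emptyset$. Given $Z_t\subset Y$, let $Y_t$ be the graph on $Y\setminus Z_t$ in which two distinct vertices are adjacent if they are joined by a path of $Y$ whose interior, possibly empty, lies in $Z_t$. Every separator of $Y_t$ is a separator of $Y$; in particular $Y_t$ is connected. Let $Z_{t+1}$ be the union of $Z_t$ and of the atoms of $Y_t$. If $Y_t$ is complete or empty, we put $Z_{t+1}=Z_t$.

Let $R_t$ be the equivalence relation on $Z_t$ whose classes are the components of $Z_t$. Let $R'_t$ be the coarser relation in which two components are identified when they have the same neighbourhood in $Y$. We make the same constructions for $X$.

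\smallskip

\underline{Step 1}: \emph{$Z_t$, $R_t$ and $R'_t$ are matched with their counterparts for $X$.}

Assume that this holds for $Z_t$; we use Lemma \ref{match} repeatedly. The relation $R_t$ is the support of $(Z_t(1+d_Y)Z_t)^{|Y|}$, so it is matched. Let $F$ be the support of $R_td_Y(1-Z_t)$, and put $G=FF^t$. For $a,b\in Z_t$, the entry $G_{ab}$ counts the common neighbours of the components of $a$ and $b$. Thus $R'_t$ is defined on $Z_t$ by the condition $G_{ab}=G_{aa}=G_{bb}$, and it is matched.

The adjacency relation of $Y_t$ is the off-diagonal support of $d_Y+d_YR_td_Y$, restricted to $Y\setminus Z_t$. So $u$ restricts to a quantum isomorphism between $X_t$ and $Y_t$, unless both are empty. By Theorem \ref{T1} these two graphs are both complete or both non-complete. By Proposition \ref{clos}(ii), $Z_{t+1}$ is matched with its counterpart. This completes the induction.

\smallskip

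Now let $A\in\NN(Y)$ and $S=N(A)$. By Lemma \ref{nested}, $S$ is a clique.

\smallskip

\underline{Step 2}: \emph{For some $t$, the set $Z_t$ is disjoint from $S$ and contains all components of $Y\setminus S$ except at most one.}

Suppose that $Z_t\cap S=\emptyset$, and that at least two components of $Y\setminus S$ are not contained in $Z_t$. Then $S$ is a separator of $Y_t$. It is a minimum one, because separators of $Y_t$ are separators of $Y$, and it is a clique of $Y_t$. By Lemma \ref{avoid}, the set $Z_{t+1}$ is still disjoint from $S$. It is strictly larger than $Z_t$, so this situation cannot persist for all $t$.

\smallskip

\underline{Step 3}: By Lemma \ref{prop}(ii), $A$ is sharp if and only if $A^*$ is. So by Lemma \ref{nested} we may assume that $A$ is connected. Take $t$ as in Step 2. If $A\subset Z_t$, then $A$ is a class of $R_t$. Otherwise $A^*\subset Z_t$, and the components of $A^*$ are exactly the components of $Z_t$ whose neighbourhood is $S$. Then $A^*$ is a class of $R'_t$. In both cases Step 1 and Lemma \ref{block} show that $A$ is sharp.
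\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] Let $A\in\NN(Y)$, and suppose that $P_{CA}\ne0$. By Lemma \ref{prop}(i) and (ii) we have $|C|=|A|$ and $|C^*|=|A^*|$. Since $\kappa(X)=\kappa(Y)$, the set $C$ is a fragment. It is totally nested by Lemma \ref{nested} and Lemma \ref{prop}(ii)--(iv). Together with Lemma \ref{sharp}, this shows that the columns of $P$ sum to $1$. By symmetry the rows do too, so $P$ is a magic unitary.

We now apply Lemmas \ref{match} and \ref{block} to $P$. The inclusion relations are matched by Lemma \ref{prop}(v). Let $\sigma_X$, $\sigma_Y$ be the permutation matrices of the involutions $*$. They are matched, because Lemma \ref{prop}(ii), applied twice, gives $P_{C^*A^*}=P_{CA}$. Hence the relations $\approx$ are matched. We obtain a magic unitary $W$ indexed by the vertices of $T(X)$ and $T(Y)$.

Let $H_X$ be the incidence matrix whose rows are the classes of $\approx$ and whose columns are the elements of $\NN(X)$, and define $H_Y$ likewise. The two expressions for $W$ in Lemma \ref{block} read $H_XP=WH_Y$ and $PH_Y^t=H_X^tW$. Since $d_{T(X)}=H_X\sigma_XH_X^t$, we get
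$$d_{T(X)}W=H_X\sigma_XPH_Y^t=H_XP\sigma_YH_Y^t=Wd_{T(Y)}.$$
So the two trees are quantum isomorphic, and quantum isomorphic trees are isomorphic \cite{trees,meu}.

Finally let $X=Y$. By \eqref{poly}, the entries of $P$ and $W$ are polynomials in those of $u$. As explained in Section 2, the above identities therefore hold in $A(X)$, and $W$ defines a $*$-morphism $A(T(X))\to A(X)$. For $A\in\NN(X)$ we have
$$\Delta(p_x^A)=\sum_yu_{xy}\otimes p_y^A=\sum_{D\in\NN(X)}p_x^D\otimes P_{DA}.$$
The $P_{DA}$ are orthogonal projections with sum $1$, so \eqref{poly} gives $\Delta(P_{CA})=\sum_DP_{CD}\otimes P_{DA}$. Summing over the $C$ in a class, we find $\Delta(W_{IJ})=\sum_KW_{IK}\otimes W_{KJ}$.
\end{proof}

\section{Local connectivity}

For distinct vertices $x,y$ of a graph $X$, let $\kappa(x,y)$ be the largest number of internally disjoint paths between them. For nonadjacent vertices, Proposition \ref{clos}(i) and Menger's theorem show that quantum isomorphisms preserve the condition $\kappa(x,y)=\kappa(X)$. Larger values need not be preserved.

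\begin{theorem}\label{T3} There are quantum isomorphic graphs $X_0$ and $X_1$ on $288$ vertices such that the number of pairs $\{x,y\}$ with $\kappa(x,y)\ge112$ is $12$ in $X_0$ and $28$ in $X_1$.
\end{theorem}

As in \cite{amr}, the quantum isomorphism comes from Mermin's magic square \cite{mer}. We choose the edges and the multiplicities so that a solution of the underlying linear system produces a small separator.

Consider a $3\times3$ array of variables $v_{ij}$. We call \emph{cells} its rows $R_1,R_2,R_3$, its columns $K_1,K_2,K_3$, and the singletons $L_j=\{v_{3j}\}$ for $j=1,2,3$. Let $\varepsilon\in\F_2$. The vertices of the graph $G_\varepsilon$ are the pairs $(c,f)$, where $c$ is a cell and $f:c\to\F_2$. We require $f$ to have sum $\varepsilon$ if $c=R_3$, and sum $0$ if $c$ is another row or a column. The edges are the following.
\begin{itemize}
\item $(R_1,f)\sim(K_j,g)$ if $f$ and $g$ agree at $v_{1j}$.
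\item $(R_2,f)\sim(K_j,g)$ if $f$ and $g$ disagree at $v_{2j}$.
\item $(L_j,f)\sim(c,g)$, for $c\in\{K_j,R_3\}$, if $f$ and $g$ agree at $v_{3j}$.
\item Every vertex over $R_1$ is adjacent to every vertex over $R_3$.
\item Every vertex over $R_2$ is adjacent to every vertex over $L_1$, $L_2$ or $L_3$.
\end{itemize}
To obtain $X_\varepsilon$, replace each vertex over $R_3$ by $7$ pairwise nonadjacent copies, and each vertex over $K_j$ or $L_j$ by $14$ such copies. Copies of adjacent vertices are adjacent. There are $8+4\cdot7+18\cdot14=288$ vertices. The eight vertices over $R_1$ and $R_2$ will be called \emph{terminals}.

\begin{lem} $X_0$ and $X_1$ are quantum isomorphic.
\end{lem}

\begin{proof} Attach to the variables $v$ the following self-adjoint unitaries $O_v$, built from the Pauli matrices:
$$\begin{pmatrix}\sigma_x\otimes1&1\otimes\sigma_x&\sigma_x\otimes\sigma_x\\ 1\otimes\sigma_z&\sigma_z\otimes1&\sigma_z\otimes\sigma_z\\ \sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&-\sigma_y\otimes\sigma_y\end{pmatrix}.$$
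The operators in a row or column commute. Their product is $-1$ for $R_3$, and $1$ for the other rows and for the columns. For $(c,f)\in G_0$ and $(c,f')\in G_1$ put
$$u_{(c,f),(c,f')}=\prod_{v\in c}\tfrac12\big(1+(-1)^{f(v)+f'(v)}O_v\big),$$
and let the entries between different cells be $0$. The nonzero entries of a row or column of $u$ are the joint spectral projections of the operators of one cell. So $u$ is a magic unitary.

If $u_{(c,f),(c,f')}u_{(d,g),(d,g')}\ne0$, then $f+f'=g+g'$ on $c\cap d$, that is, $f+g=f'+g'$ there. Adjacency depends only on the two cells and on this sum. By Lemma \ref{match}, $u$ is a quantum isomorphism between $G_0$ and $G_1$. Tensoring the block of each cell with an identity matrix of size $1$, $7$ or $14$ gives one between $X_0$ and $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}] The vertices over $K_j$ have degree $18$, and those over $R_3$ or $L_j$ have degree $46$. So only pairs of terminals can satisfy $\kappa(x,y)\ge112$.

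\smallskip

\underline{Two terminals over the same row}. Their functions agree at exactly one position $j_0$, so they have $28$ common neighbours over $K_{j_0}$. If the row is $R_2$, they also have $84$ common neighbours over $L_1,L_2,L_3$, which makes $112$ paths.

If the row is $R_1$, they also have $28$ common neighbours over $R_3$. Moreover, for each $j\ne j_0$ and each of the two vertices $\ell$ of $G_\varepsilon$ over $L_j$, each terminal has exactly one neighbour in $G_\varepsilon$ over $K_j$ which is adjacent to $\ell$. These neighbours are all distinct. This gives $4\cdot14$ further paths, of length $4$, and again $112$ in total. So these $12$ pairs count in both graphs.

\smallskip

\underline{Terminals $a=(R_1,f)$ and $b=(R_2,g)$}. Put $t_j=f(v_{1j})+g(v_{2j})$, so that $t=(t_1,t_2,t_3)$ has sum $0$. Let $\ell_j$ and $\ell'_j$ be the vertices over $L_j$ with values $t_j$ and $t_j+1$. In $G_\varepsilon$, the vertex $a$ has two neighbours over $K_j$. One of them, $k'_j$, is adjacent to $b$. The other, $k_j$, is not adjacent to $b$, and its only neighbour which is not a terminal is $\ell_j$.

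In $X_1$ we have $42$ paths of type $a,k'_j,b$ and $42$ paths of type $a,k_j,\ell_j,b$. Each of the four functions $h$ on $R_3$ has sum $1$, so it differs from $t$ in one position or in all three. Choose a position $j$ where it differs, and take $7$ paths of type $a,(R_3,h),\ell'_j,b$. Each $j$ is chosen at most twice, so the $14$ copies of $\ell'_j$ suffice. Hence $\kappa(a,b)\ge42+42+28=112$.

In $X_0$, the pair $(R_3,t)$ is a vertex, and its neighbours are terminals or copies of $\ell_1,\ell_2,\ell_3$. Delete the six other terminals, all copies of the $k'_j$ and of the $\ell_j$, and all copies of the three other vertices over $R_3$. The component of $a$ then consists of $a$ and of the copies of $k_1,k_2,k_3$ and $(R_3,t)$. Hence $\kappa(a,b)\le6+42+42+21=111$.

So these $16$ pairs count in $X_1$ but not in $X_0$.
\end{proof}

\begin{remark} By \cite{lmr}, the $2$-dimensional Weisfeiler--Leman algorithm does not distinguish $X_0$ from $X_1$. So this algorithm does not determine local connectivities either.
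\end{remark}

\section{Proof of the key lemma}

Let $X$ be a digraph. The proof is an induction in which the interval $[0,1]$ of the projection lattice is cut into smaller intervals. We therefore formulate the statement for an arbitrary interval, writing $r_x$ in place of $1-q_x$.

\begin{defin} Let $e\le f$ be projections in $M$. A \emph{system on} $[e,f]$ is a family $(p_x,r_x)_{x\in X}$ of projections lying between $e$ and $f$, such that
$$p_x\le r_y\ \text{ for all }y\in N[x],\qquad\bigvee_xp_x=f,\qquad\bigwedge_xr_x=e.$$
A positive measure $\mu$ on the set of separations $(C,D)$ of $X$ \emph{dominates} the system if its total mass is $\tau(f)-\tau(e)$ and, for all $x$,
$$\mu(x\in C)\ge\tau(p_x)-\tau(e),\qquad\mu(x\in D)\ge\tau(f)-\tau(r_x).$$
\end{defin}

Cutting at an arbitrary projection would destroy the conditions on $\bigvee p_x$ and $\bigwedge r_x$, which are what keeps both sides of the separations nonempty. The next lemma finds a projection for which both conditions survive on both pieces.

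\begin{lem}\label{split} Consider a system on $[e,f]$ and a vertex $y$. Put
$$h=\bigvee\{p_x\mid y\in N[x]\},\qquad r'_y=h,\qquad r'_x=r_x\ \text{ for }x\ne y.$$
Then $e\le h\le r_y$, the family $(p_x\wedge h,\ r'_x\wedge h)$ is a system on $[e,h]$, and the family $(p_x\vee h,\ r'_x\vee h)$ is a system on $[h,f]$. If $\mu^-$ and $\mu^+$ dominate these two systems, then $\mu^-+\mu^+$ dominates the original one.
\end{lem}

\begin{proof} The inequalities $e\le h\le r_y$ are clear. By the choice of $h$, we still have $p_x\le r'_z$ for all $z\in N[x]$. These inequalities are preserved when we take the infimum or the supremum with $h$.

On $[e,h]$, we have $\bigvee_x(p_x\wedge h)=h$, because $h$ is the supremum of some of the $p_x$. We also have $\bigwedge_x(r'_x\wedge h)=e$, because $e\le r'_x\wedge h\le r_x$.

On $[h,f]$, we have $\bigvee_x(p_x\vee h)=f$. We also have $\bigwedge_x(r'_x\vee h)=h$, because $r'_y=h$.

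Now let $\mu=\mu^-+\mu^+$. Its total mass is $\tau(f)-\tau(e)$, and \eqref{val} gives
\begin{align*}
\mu(x\in C)&\ge\tau(p_x\wedge h)-\tau(e)+\tau(p_x\vee h)-\tau(h)=\tau(p_x)-\tau(e),\\
\mu(x\in D)&\ge\tau(h)-\tau(r'_x\wedge h)+\tau(f)-\tau(r'_x\vee h)=\tau(f)-\tau(r'_x)\ge\tau(f)-\tau(r_x).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{dom} Every system is dominated by some measure.
\end{lem}

\begin{proof} We use induction on the number $m$ of vertices $y$ such that $r_y$ is not an endpoint of the interval $[e,f]$.

Suppose that $m=0$. If $e=f$, take $\mu=0$. Otherwise put
$$C=\{x\mid p_x\ne e\},\qquad D=\{y\mid r_y=e\}.$$
The set $C$ is nonempty because $\bigvee p_x=f$. The set $D$ is nonempty because $\bigwedge r_y=e$ and each $r_y$ is $e$ or $f$. If $x\in C$ and $y\in N[x]$, then $r_y\ge p_x>e$, so $y\notin D$. Thus $(C,D)$ is a separation. We have $p_x=e$ outside $C$ and $r_y=f$ outside $D$, so the point mass of weight $\tau(f)-\tau(e)$ at $(C,D)$ dominates the system.

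Suppose that $m>0$. Choose $y$ with $r_y\notin\{e,f\}$ and apply Lemma \ref{split}. In both new systems the second projection at $y$ is the endpoint $h$. If $r_x\in\{e,f\}$, then $r_x\wedge h\in\{e,h\}$ and $r_x\vee h\in\{h,f\}$. So both systems have a smaller value of $m$. They are dominated by the induction hypothesis, and hence so is the original system.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}] The hypotheses say that $(p_x,1-q_x)_{x\in X}$ is a system on $[0,1]$. A measure dominating it is a probability measure with the required properties, and one exists by Lemma \ref{dom}.

Assume moreover that $p_{x_0}q_{y_0}\ne0$. Apply Lemma \ref{split} with $y=y_0$, choose $\mu^-$ and $\mu^+$ by Lemma \ref{dom}, and take $\PP=\mu^-+\mu^+$. The measure $\mu^+$ has total mass $1-\tau(h)$, and $\mu^+(y_0\in D)\ge1-\tau(h)$. So $\mu^+$ is carried by separations with $y_0\in D$. Since $h\le1-q_{y_0}$, we have $p_{x_0}\not\le h$. As $\tau$ is faithful, we conclude that
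$$\PP(x_0\in C,\ y_0\in D)\ \ge\ \mu^+(x_0\in C)\ \ge\ \tau(p_{x_0}\vee h)-\tau(h)\ >\ 0.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{amr} A. Atserias, L. Man\v{c}inska, D. E. Roberson, R. \v{S}\'amal, S. Severini, A. Varvitsiotis, Quantum and non-signalling graph isomorphisms, \emph{J. Combin. Theory Ser. B} 136 (2019), 289--328.

\bibitem{bsz} C. Bachoc, O. Serra, G. Z\'emor, Revisiting Kneser's theorem for field extensions, \emph{Combinatorica} 38 (2018), 759--777.

\bibitem{ban} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.} 224 (2005), 243--280.

\bibitem{bic1} J. Bichon, Quantum automorphism groups of finite graphs, \emph{Proc. Amer. Math. Soc.} 131 (2003), 665--673.

\bibitem{bic2} J. Bichon, Free wreath product by the quantum permutation group, \emph{Algebr. Represent. Theory} 7 (2004), 343--362.

\bibitem{ck} J. Carmesin, J. Kurkofka, Canonical decompositions of 3-connected graphs, \emph{Proceedings of FOCS 2023}.

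\bibitem{cha} A. Chassaniol, Quantum automorphism group of the lexicographic product of finite regular graphs, \emph{J. Algebra} 456 (2016), 23--45.

\bibitem{ce} W. H. Cunningham, J. Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{dd} W. Dicks, M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{trees} J. van Dobben de Bruyn, P. N. Kar, D. E. Roberson, S. Schmidt, P. Zeman, Quantum automorphism groups of trees, arXiv:2311.04891.

\bibitem{fmp} A. Freslon, P. Meunier, P. Pournajafi, Block structures of graphs and quantum isomorphism, arXiv:2502.19343.

\bibitem{hae} W. H. Haemers, Cospectral pairs of regular graphs with different connectivity, \emph{Discuss. Math. Graph Theory} 40 (2020), 577--584.

\bibitem{hh} M. Hamada, H. Hirai, Computing the nc-rank via discrete convex optimization on CAT(0) spaces, \emph{SIAM J. Appl. Algebra Geom.} 5 (2021), 455--478.

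\bibitem{kn} S. Kiefer, D. Neuen, The power of the Weisfeiler--Leman algorithm to decompose graphs, \emph{SIAM J. Discrete Math.} 36 (2022), 252--298.

\bibitem{lmr} M. Lupini, L. Man\v{c}inska, D. E. Roberson, Nonlocal games and quantum permutation groups, \emph{J. Funct. Anal.} 279 (2020), 108592.

\bibitem{mad} W. Mader, \"Uber den Zusammenhang symmetrischer Graphen, \emph{Arch. Math.} 21 (1970), 331--336.

\bibitem{mr} L. Man\v{c}inska, D. E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, \emph{Proceedings of FOCS 2020}, 661--672.

\bibitem{mer} N. D. Mermin, Simple unified form for the major no-hidden-variables theorems, \emph{Phys. Rev. Lett.} 65 (1990), 3373--3376.

\bibitem{meu} P. Meunier, Quantum properties of $\mathcal F$-cographs, arXiv:2312.01516.

\bibitem{nt} S. Neshveyev, L. Tuset, \emph{Compact quantum groups and their representation categories}, Soci\'et\'e Math\'ematique de France, 2013.

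\bibitem{tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{wang} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} 195 (1998), 195--211.

\bibitem{wat} M. E. Watkins, Connectivity of transitive graphs, \emph{J. Combin. Theory} 8 (1970), 23--29.

\end{thebibliography}

\end{document}
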